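\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand\CC{\mathbb{C}}\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}\newcommand\TT{\mathbb{T}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\fa}{{\mathfrak a}}\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fg}{{\mathfrak g}}\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}\newcommand{\fm}{{\mathfrak m}}
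\newcommand{\fp}{{\mathfrak p}}\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fs}{{\mathfrak s}}\newcommand{\fz}{{\mathfrak z}}
\newcommand{\fsl}{{\mathfrak{sl}}}\newcommand{\fgl}{{\mathfrak{gl}}}
\newcommand{\fso}{{\mathfrak{so}}}\newcommand{\fsp}{{\mathfrak{sp}}}
\newcommand{\Dt}{\tilde{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}\newcommand{\cU}{{\mathcal U}}
\newcommand{\cP}{{\mathcal P}}\newcommand{\cL}{{\mathcal L}}
\newcommand{\cI}{{\mathcal I}}\newcommand{\cZ}{{\mathcal Z}}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newenvironment{remark}{\medskip\noindent{\bf Remark.}}{\medskip}

\begin{document}
\title{\bf On the degenerations of a simple Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\fg$ be a complex simple Lie algebra of rank $r$, and let $X$ be the variety of its degenerations, that is, the closure of the $\GL(\fg)$-orbit of its bracket. We classify the degenerations of toral rank $r$. They correspond to the faces of an explicit polyhedral cone, and we determine their automorphism groups. For the Borel contraction, this recovers the symmetries of the extended Dynkin diagram found by Bulois and Ressayre. We then prove that in toral rank $r-6$ the variety $X$ obeys Murphy's law: every reduced equidimensional singularity defined over $\QQ$ occurs on $X$, for all but finitely many $\fg$. In the same sense, every variety defined over $\overline\QQ$ is dominated by a component of the boundary of $X$.
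\end{abstract}

\section{Introduction}

Write the structure constants of a complex Lie algebra $\fa$ in a varying basis and pass to the limit. The Lie algebras obtained in this way are the {\it degenerations}, or contractions, of $\fa$. The basic example is the semidirect product $\fk\ltimes\fa/\fk$, where $\fk$ is a subalgebra and $\fa/\fk$ is made an abelian ideal.

Since Segal \cite{Se} and Inönü and Wigner \cite{IW}, the central case has been that of a simple Lie algebra $\fg$. Its degenerations have mostly been studied one family at a time. Feigin's degenerate flag varieties \cite{Fe} come from the contraction $\fb\ltimes\fg/\fb$ along a Borel subalgebra, which is the quotient of the Drinfeld double $\fb\ltimes\fb^*$ by its center. Panyushev and Yakimova \cite{PY} treat the parabolic contractions $\fp\ltimes\fg/\fp$, and Panyushev \cite{Pa} those coming from periodic gradings. Following an observation of Bar-Natan and van der Veen \cite{BV}, Bulois and Ressayre \cite{BR} showed that $\Aut(\fb\ltimes\fg/\fb)$ has dimension $\dim\fg+1$ and that its component group is the automorphism group of the extended Dynkin diagram $\Dt$ of $\fg$. The first fact means that the orbit of $\fb\ltimes\fg/\fb$ has codimension one in the variety of all degenerations of $\fg$.

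This paper is about that variety. We describe completely the open part where the rank does not drop, and we determine which singularities can occur in the remaining part.

We need some notation. Let $V$ be the vector space underlying $\fg$, $\mu$ its bracket and $r$ its rank. The group $\GL(V)$ acts on brackets by $\nu^g(x,y)=g^{-1}\nu(gx,gy)$. Let $O$ be the orbit of $\mu$ and $X=X_\fg$ its closure, with the reduced structure. Set $\partial X=X\setminus O$. Since $\fg$ is rigid, $X$ is an irreducible component of the variety of Lie brackets on $V$. The {\it toral rank} of a Lie algebra is the dimension of the span of the weights of a Cartan subalgebra in the adjoint representation.

Fix a Cartan subalgebra $\fh$ of $\fg$, with root system $\Phi$, and let $T$ be the corresponding maximal torus of the adjoint group. A pair of roots $(\alpha,\beta)$ is {\it summable} if $\alpha+\beta\in\Phi\cup\{0\}$. For a function $f:\Phi\to\RR$, extended by $f(0)=0$, and a summable pair, set
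$$
df(\alpha,\beta)=f(\alpha)+f(\beta)-f(\alpha+\beta).
$$
Let $C\subset\RR^\Phi$ be the cone defined by $df\geq0$. Given a face $F$ of $C$, a summable pair is {\it tight} if $df(\alpha,\beta)=0$ for all $f\in F$. Define $\fg_F$ from $\fg$ by setting $[\fg_\alpha,\fg_\beta]$ equal to zero for all the pairs that are not tight. Let $A_F$ be the stabilizer of $F$ in $\Aut(\Phi)$, and let $W_F$ be generated by the reflections in the roots $\alpha$ such that $(\alpha,-\alpha)$ is tight. Finally, with the convention $t_0=1$, set
$$
D_F=\{t\in(\CC^*)^\Phi\,:\,t_\alpha t_\beta=t_{\alpha+\beta}\mbox{ for all tight pairs}\}\supset T.
$$

Our first main result is the following classification.

\begin{theo}\label{th:class}
The degenerations of $\fg$ have toral rank at most $r$. Those of toral rank $r$ form an open subset of $X$.
\begin{enumerate}
\item The map $F\mapsto\fg_F$ is a bijection from the faces of $C$ modulo $\Aut(\Phi)$ onto the isomorphism classes of degenerations of toral rank $r$. The algebra $\fg_F$ degenerates to $\fg_{F'}$ if and only if $wF\subset F'$ for some $w\in\Aut(\Phi)$.
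\item The group of outer automorphisms of $\fg_F$ fits in an exact sequence
$$
1\longrightarrow D_F/T\longrightarrow\Out(\fg_F)\longrightarrow A_F/W_F\longrightarrow1.
$$
The orbit of $\fg_F$ has codimension $\dim F-r$ in $X$.
\end{enumerate}
\end{theo}

\begin{coro}\label{cor:boundary}
\begin{enumerate}
\item For every proper parabolic subalgebra $\fp$, the orbit of $\fp\ltimes\fg/\fp$ is dense in an irreducible component of $\partial X$. Two such contractions are isomorphic if and only if the diagrams of the Levi subalgebras are conjugate under $\Aut(\Dt)$.
\item If $\fg$ is classical, then $\partial X$ has at least $2^{r^2/4-O(r\log r)}$ irreducible components.
\item Every finite group is the component group of $\Aut(\fa)$ for a degeneration $\fa$ of some $\fsl_n$ whose orbit has codimension one.
\end{enumerate}
\end{coro}

When the toral rank drops slightly, no comparable classification exists. Two pointed complex varieties have the same {\it singularity type} if their analytic germs become isomorphic after multiplication by smooth germs. Our second main result is the following.

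\begin{theo}\label{th:murphy}
\begin{enumerate}
\item Let $Z$ be a reduced equidimensional scheme of finite type over $\QQ$, and let $z\in Z(\CC)$. For all but finitely many simple Lie algebras $\fg$, there is a point $\nu\in X_\fg$ of toral rank $r-6$ such that $(X_\fg,\nu)$ and $(Z_\CC,z)$ have the same singularity type.
\item Let $Z_0$ be an irreducible complex variety defined over $\overline\QQ$. For all but finitely many $\fg$, some irreducible component of $\partial X_\fg$ has a dominant $\GL(V)$-invariant rational map to $Z_0$.
\end{enumerate}
\end{theo}

Each $X_\fg$ is reduced, irreducible and defined over $\QQ$. So the first assertion gives the exact list of the singularity types of the varieties $X_\fg$. In particular, with finitely many exceptions, $X_\fg$ is neither normal nor unibranch, and neither $X_\fg$ nor its normalization is Cohen--Macaulay. The proof uses classical Lie algebras of large rank. It says nothing about the exceptional types, and the toral ranks strictly between $r-6$ and $r$ are left open.

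Both theorems come from a local description of $X$. In Section~\ref{sec:toric}, we show that near $\fg_F$ it is a toric variety, up to a smooth factor. Corollary~\ref{cor:boundary} is deduced in Section~\ref{sec:components}. In Section~\ref{sec:slice}, we show that near certain other points it is the deformation to the normal cone of a scheme of subalgebras. Section~\ref{sec:sing} proves that such deformations have arbitrary singularities.

\bigskip
{\bf Link with other works.}
Complete lists of degenerations are known in small dimension; see the survey \cite{Bu}. The $\fg_F$ are graded contractions in the sense of de Montigny and Patera \cite{MP}. For $\fsl_3$, graded contractions have been listed one grading at a time; see \cite{HN} and its references. That diagonal limits come from one-parameter subgroups is due to Weimar-Woods; see \cite{PP}. In Theorem~\ref{th:class}, no grading and no special form of the limit are assumed. The elements of $C$ are the concave functions of Bruhat and Tits \cite[\S6.4]{BT}. Our computation of $\Aut(\fg_F)$ follows the method of \cite{BR}, where the ``if'' part of Corollary~\ref{cor:boundary}(1) is also noticed for the rotations in type $A$.

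The questions treated here are parallel to those of geometric complexity theory. Kumar \cite{Ku} proved that the orbit closure of the determinant is not normal, and Landsberg, Manivel and Ressayre \cite{LMR} found a component of its boundary. For the associative algebra of matrices, singularities of the orbit closure were found by Le Bruyn and Reichstein \cite{LR}. Murphy's law for moduli spaces is due to Vakil \cite{Va}, after Mn\"ev \cite{Mn}. As they do, we encode equations by von Staudt's constructions. The additional difficulty here is that $X$ is the closure of one prescribed orbit, and its equations are not known.

\section{The Lie algebras $\fg_F$ and the toric variety $Y$}
\label{sec:toric}

\subsection{Definition of $Y$}

Let $\TT=(\CC^*)^\Phi\subset\GL(V)$ act trivially on $\fh$ and by $t_\alpha$ on $\fg_\alpha$. For a summable pair, the bracket $\fg_\alpha\times\fg_\beta\to\fg$ is nonzero, and passing from $\mu$ to $\mu^t$ multiplies it by $t_\alpha t_\beta/t_{\alpha+\beta}$. The other brackets do not change. Hence
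$$
Y:=\overline{\{\mu^t\,:\,t\in\TT\}}\subset X
$$
is an affine toric variety, possibly non-normal. Its cone of one-parameter subgroups is $C$.

If $f$ is an integral point in the relative interior of a face $F$, and $t_\alpha=\epsilon^{f(\alpha)}$, then $\mu^t$ tends to the bracket $\mu_F$ of $\fg_F$ as $\epsilon\to0$. In particular, $\fg_F$ is a degeneration of $\fg$. By the orbit-cone correspondence \cite[Chapter~3 and its appendix]{CLS}, every $\TT$-orbit in $Y$ contains exactly one $\mu_F$, and $\mu_{F'}$ is in the closure of the orbit of $\mu_F$ if and only if $F\subset F'$. The stabilizer of $\mu_F$ in $\TT$ is $D_F$. Its dimension is $\dim F$, since the tight pairs give equations for the span of $F$.

\subsection{Realization of $Y$ as a slice}

Set $R=\{(\alpha(h))_{\alpha\in\Phi}\,:\,h\in\fh\}\subset\CC^\Phi$.

\begin{prop}\label{prop:toric}
Let $\nu_0\in X$ satisfy $\nu_0(h,v)=[h,v]$ for all $h\in\fh$ and $v\in V$. Then $\nu_0\in Y$, and $(X,\nu_0)$ and $(Y,\nu_0)$ have the same singularity type. Moreover, there is a holomorphic map $\nu\mapsto g(\nu)\in\GL(V)$, defined near $\nu_0$ in $X$, such that $g(\nu_0)=1$ and $\nu^{g(\nu)}\in Y$.
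\end{prop}

\begin{proof}
Choose $h_0\in\fh$ such that the numbers $\alpha(h_0)$, $\alpha\in\Phi\cup\{0\}$, are distinct. Let $G'$ be the smooth variety of those $g\in\GL(V)$ whose component in each $\End(\fg_\alpha)$, $\alpha\in\Phi$, is the identity. Consider
$$
\Psi\,:\,G'\times Y\times\fh\longrightarrow X\times V,\qquad(g,y,h)\longmapsto(y^{g^{-1}},gh).
$$
We construct an inverse of $\Psi$ near $(\nu_0,h_0)$.

For $(\nu,x)$ close to $(\nu_0,h_0)$ and $\alpha\in\Phi\cup\{0\}$, let $P_\alpha$ be the spectral projector of $\nu(x,\cdot)$ for the eigenvalues close to $\alpha(h_0)$. Let $g_1\in G'$ be equal to $P_0$ on $\fh$ and to a multiple of $P_\alpha$ on each $\fg_\alpha$. For $\alpha\in\Phi$, define $\lambda_\alpha\in\fh^*$ by
$$
\lambda_\alpha(h)=\tr\big(P_\alpha\circ\nu(g_1h,\cdot)\big).
$$
It is close to $\alpha$. So there is a unique $A\in\GL(\fh)$ with $\lambda_\alpha\circ A=\alpha$ for the simple roots. Extend $A$ by the identity on the root spaces and set $g=g_1A$. Then $g$ is holomorphic in $(\nu,x)$ and equals $1$ at $(\nu_0,h_0)$.

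Assume that $\nu\in O$. The operator $\nu(x,\cdot)$ has $|\Phi|$ distinct nonzero eigenvalues, so $x$ is regular semisimple in $(V,\nu)$. Therefore $g_1\fh$ is the Cartan subalgebra containing $x$, the $g_1\fg_\alpha$ are its root spaces, and the $\lambda_\alpha$ are the roots. The subspace $\{(\lambda_\alpha(h))_\alpha\,:\,h\in\fh\}$ of $\CC^\Phi$ is thus obtained from $R$ by permuting the coordinates. There are finitely many such subspaces, and this one is close to $R$. So it equals $R$, and $\lambda_\alpha\circ A=\alpha$ for all roots.

It follows that $\nu^g$ is a simple Lie algebra with the same Cartan subalgebra, roots and root spaces as $\mu$. By the isomorphism theorem, it lies in the $\TT$-orbit of $\mu$. Hence $\nu^g\in Y$ and $g^{-1}x\in\fh$. By density of $O$, these two properties hold for all $(\nu,x)$ close to $(\nu_0,h_0)$. In particular $\nu_0\in Y$, and $\Psi(g,\nu^g,g^{-1}x)=(\nu,x)$.

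Conversely, apply the construction to $\Psi(g,y,h)$, with $(g,y,h)$ close to $(1,\nu_0,h_0)$. The projectors have images $g\fg_\alpha$ and $g\fh$. So $g_1=gB$ for some $B\in\GL(\fh)$, and $\lambda_\alpha=\alpha\circ B$. Then $A=B^{-1}$ and we recover $g$. Thus $\Psi$ is an isomorphism of germs. The last assertion follows by taking $x=h_0$.
\end{proof}

\begin{lemma}\label{lem:rank}
Any $\nu\in X$ has toral rank at most $r$, with equality if and only if its orbit meets $Y$.
\end{lemma}

\begin{proof}
Let $\tilde R\subset\CC^{\dim V}$ be the union of the subspaces obtained from $R\times\{0\}^r$ by permuting the coordinates. For $x\in V$, the list of eigenvalues of $\nu(x,\cdot)$ belongs to $\tilde R$. Indeed, this condition is closed and holds on $O$.

Let $\fc$ be a Cartan subalgebra of $(V,\nu)$. Its weights, repeated with multiplicities, define a linear map $\lambda:\fc\to\CC^{\dim V}$ with image in $\tilde R$. This image lies in one of the subspaces above, so the toral rank is at most $r$.

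In case of equality, we may renumber the weights so that $\lambda(\fc)=R\times\{0\}^r$. The zero weight then has multiplicity $r$, that is, $\dim\fc=r$. So $\lambda$ is injective. Since it vanishes on $[\fc,\fc]$, the algebra $\fc$ is abelian. It is identified with $\fh$, and its nonzero weights are the roots, each with multiplicity one. After a change of basis, Proposition~\ref{prop:toric} applies. The converse is clear.
\end{proof}

\subsection{Isomorphisms and automorphisms}

The subalgebra $\fh$ is a Cartan subalgebra of $\fg_F$, and $\fg_F$ has trivial center. The group $\Int(\fg_F)$ of inner automorphisms is generated by $T$ and the unipotent groups $\exp\ad\fg_\alpha$. It is a connected algebraic group with Lie algebra $\fg_F$. It acts transitively on the Cartan subalgebras \cite[Ch.~VII, \S3]{Bo}. Let $\Phi_F$ be the set of roots $\alpha$ such that $(\alpha,-\alpha)$ is tight.

\begin{lemma}\label{lem:weyl}
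The stabilizer of $\fh$ in $\Int(\fg_F)$ is an extension of $W_F$ by $T$.
\end{lemma}

\begin{proof}
Take $f$ in the relative interior of $F$. If $\gamma\in\Phi_F$ and $\beta,\beta+\gamma\in\Phi$, then
$$
df(\gamma,\beta)+df(-\gamma,\beta+\gamma)=df(\gamma,-\gamma)=0.
$$
So every summable pair containing a root of $\Phi_F$ is tight. Hence $\Phi_F$ is a closed subsystem, and $\fh\oplus\bigoplus_{\alpha\in\Phi_F}\fg_\alpha$ is a reductive subalgebra of both $\fg$ and $\fg_F$, with the same bracket.

If $(\alpha,\beta)$ is tight and $\gamma=\alpha+\beta\in\Phi_F$, then $f(-\beta)=f(\alpha)+f(-\gamma)=-f(\beta)$. So $\beta\in\Phi_F$. The same holds by definition if $\gamma=0$. Therefore the remaining root spaces span an ideal of $\fg_F$. It has an invertible derivation, so it is nilpotent.

The centralizer of $T$ in $\Int(\fg_F)$ is connected with Lie algebra $\fh$, so it equals $T$. Thus $T$ is a maximal torus. Its Weyl group is that of the reductive quotient, namely $W_F$.
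\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}]
By Lemma~\ref{lem:rank}, the degenerations of toral rank $r$ are the $\fg_F$. Their locus is constructible. By Proposition~\ref{prop:toric}, it is open in the classical topology, hence also in the Zariski topology.

An isomorphism $\fg_F\to\fg_{F'}$ preserves $\fh$ after composition with an inner automorphism. It then induces some $w\in\Aut(\Phi)$. The tight pairs are those with a nonzero bracket, so $wF=F'$. Conversely, every $w\in\Aut(\Phi)$ is induced by an automorphism of $\fg$ preserving $\fh$, and this linear map is an isomorphism $\fg_F\to\fg_{wF}$. This gives the bijection.

If $\fg_F$ degenerates to $\fg_{F'}$, the last assertion of Proposition~\ref{prop:toric} shows that $\mu_{F'}$ is a limit of points of $Y$ isomorphic to $\fg_F$. So it is in the closure of the $\TT$-orbit of some $\mu_{wF}$, and $wF\subset F'$. The converse is clear.

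The same discussion shows that the stabilizer $N$ of $\fh$ in $\Aut(\fg_F)$ is an extension of $A_F$ by $D_F$, and that $\Aut(\fg_F)=\Int(\fg_F)N$. The exact sequence now follows from Lemma~\ref{lem:weyl}. It gives $\dim\Aut(\fg_F)=\dim\fg+\dim F-r$, whence the codimension.
\end{proof}

\begin{remark}
For $\fsl_3$, number the roots by $j\in\ZZ/6\ZZ$ around the hexagon. The coordinate ring of $Y$ is generated by the six monomials $t_{j-1}t_{j+1}/t_j$. Arranging them according to $j$ modulo $2$ and modulo $3$ identifies $Y$ with the variety of $2\times3$ matrices of rank at most one. So $\fsl_3$ has seven degenerations of toral rank $2$, of codimensions $0,1,1,2,2,3,4$.
\end{remark}

\section{Some components of $\partial X$}
\label{sec:components}

By Theorem~\ref{th:class}, each face of dimension $r+1$ gives an irreducible component of $\partial X$. We describe two families of such faces.

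\subsection{The components coming from the extended Dynkin diagram}

Let $a_0,\dots,a_r$ be the simple affine roots, viewed as affine functions on $\fh_\RR$. Here $a_0$ is $1$ minus the highest root. Let $J$ be a nonempty set of nodes of $\Dt$, other than a single node of mark $1$. Choose $x$ in the closed fundamental alcove such that $a_i(x)>0$ exactly for $i\in J$. Then $0\leq a_i(x)<1$ for all $i$.

The function $f_x(\alpha)=\lceil-\alpha(x)\rceil$ belongs to $C$. Knowing it is equivalent to knowing the facet of the affine root arrangement that contains $x$. Let $F_J$ be the face having $f_x$ in its relative interior.

If $0\in J$, let $\fp$ be the standard parabolic subalgebra whose Levi diagram is the complement of $J$. Then $f_x$ is $0$ on the roots of $\fp$ and $1$ on the others, so $\fg_{F_J}=\fp\ltimes\fg/\fp$. Hence the next statement implies Corollary~\ref{cor:boundary}(1). When $J$ contains all the nodes, it gives the component group found in \cite{BR}.

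\begin{prop}
The face $F_J$ has dimension $r+1$. The algebras $\fg_{F_J}$ and $\fg_{F_{J'}}$ are isomorphic if and only if $J$ and $J'$ are conjugate under $\Aut(\Dt)$. The group $\Out(\fg_{F_J})$ is an extension of the stabilizer of $J$ in $\Aut(\Dt)$ by $\CC^*$.
\end{prop}

\begin{proof}
The function $\hat\alpha=\alpha+f_x(\alpha)$ is the unique affine root with linear part $\alpha$ whose value at $x$ lies in $[0,1)$. The $a_i$ are of this form. Moreover $df_x(\alpha,\beta)$ is the integer part of $\hat\alpha(x)+\hat\beta(x)$, so it is $0$ or $1$.

Every character $\chi$ of $\bigoplus\ZZ a_i$ gives an element $t_\alpha=\chi(\hat\alpha)$ of $D_{F_J}$. Conversely, an element of $D_{F_J}$ is determined by its values on the linear parts of the $a_i$. Indeed, a positive $\hat\alpha$ which is not simple is a sum $a_i+b$, where $b$ is a positive root of the affine Lie algebra. As $0\leq b(x)<1$, the root $b$ is real and equals some $\hat\beta$. The corresponding pair is tight, and we argue by induction on the height. A negative $\hat\alpha$ vanishes at $x$, and then $(\alpha,-\alpha)$ is tight. So $D_{F_J}\cong(\CC^*)^{r+1}$. In particular, $\dim F_J=r+1$ and $D_{F_J}/T\cong\CC^*$.

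It follows that $F_J=\fh_\RR+\RR_{\geq0}f_x$. Let $x'$ correspond to $J'$. Since $df_x$ and $df_{x'}$ take the values $0$ and $1$, we have $wF_J=F_{J'}$ if and only if $f_{wx}-f_{x'}$ is linear. This difference is then a coweight $\lambda\in P^\vee$, and the condition means that $wx+\lambda$ and $x'$ lie in the same facet. Now
$$
P^\vee\rtimes\Aut(\Phi)=W_{\rm aff}\rtimes\Aut(\Dt),
$$
where $\Aut(\Dt)$ is the stabilizer of the alcove. The closed alcove meets each $W_{\rm aff}$-orbit exactly once. This proves the second assertion. It also identifies $A_{F_J}$ with the semidirect product of the stabilizer of $x$ in $W_{\rm aff}$ and the stabilizer of $J$ in $\Aut(\Dt)$. The first factor is $W_{F_J}$, because $\Phi_{F_J}=\{\alpha\,:\,\alpha(x)\in\ZZ\}$.
\end{proof}

\subsection{The components coming from partial orders}

Let $\fg$ be classical of rank $r\geq k+4$, with $k\geq2$. Write the roots in the usual coordinates $\varepsilon_i$. Let $\pi$ be the projection on the first $k$ coordinates, and set $\Phi_0=\Phi\cap\pi^{-1}(0)$. Let $n(\alpha)$ be the sum of the absolute values of the negative coordinates of $\pi(\alpha)$.

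Let $\Pi$ be a connected partial order $\prec$ on $\{1,\dots,k\}$. Call {\it special} the roots $\varepsilon_i-\varepsilon_j$ with $i\prec j$. Set $f_\Pi(\alpha)=0$ if $\alpha$ is special, and $f_\Pi(\alpha)=n(\alpha)$ otherwise.

\begin{prop}\label{prop:poset}
The function $f_\Pi$ lies in the relative interior of a face $F_\Pi$ of $C$ of dimension $r+1$, with $D_{F_\Pi}/T\cong\CC^*$ and $\Phi_{F_\Pi}=\Phi_0$. If $wF_\Pi=F_{\Pi'}$, then $w$ acts on $\varepsilon_1,\dots,\varepsilon_k$ by an isomorphism $\Pi\to\Pi'$, or by minus an anti-isomorphism.
\end{prop}

\begin{proof}
The function $n$ is subadditive, and $f_\Pi=n-1$ on the special roots. When a special root belongs to a summable pair, one of its two coordinates cancels in the sum, so $dn\geq1$. When both roots are special, so is their sum. Hence $f_\Pi\in C$. Clearly $f_\Pi(\alpha)+f_\Pi(-\alpha)=0$ exactly on $\Phi_0$.

Let $t\in D_{F_\Pi}$, and write $\varepsilon_*=\varepsilon_{k+1}$. The roots $\varepsilon_i-\varepsilon_*$, $i\leq k$, and a basis of $\Phi_0$ form a basis of the root lattice. Modulo $T$, we may assume that $t=1$ on them. All summable pairs containing a root of $\Phi_0$ are tight. So $t=1$ on $\Phi_0$ and on the roots in $\pi^{-1}(\varepsilon_i)$, and $t$ has a constant value $\tau_i$ on the roots in $\pi^{-1}(-\varepsilon_i)$.

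For $i\prec j$, the pairs $(\varepsilon_i-\varepsilon_j,\varepsilon_j-\varepsilon_*)$ and $(\varepsilon_*-\varepsilon_i,\varepsilon_i-\varepsilon_j)$ are tight. So $t=1$ on the special roots, and $\tau_i=\tau_j$. By connectedness, the $\tau_i$ have a common value $\tau$. Each remaining root is the sum of a tight pair $(e+\varepsilon_*,e'-\varepsilon_*)$ with $e,e'\in\{\pm\varepsilon_1,\dots,\pm\varepsilon_k\}$. Therefore $t_\alpha=\tau^{f_\Pi(\alpha)}$ for all $\alpha$. Since $f_\Pi$ is not linear, the first assertion follows.

The element $w$ is a signed permutation of the coordinates. If $wF_\Pi=F_{\Pi'}$, it preserves $\Phi_0$, so it permutes $\pm\varepsilon_1,\dots,\pm\varepsilon_k$. Among the roots involving only the first $k$ coordinates, the special ones are the sums of a non-tight pair of roots in $\bigcup_i\pi^{-1}(\pm\varepsilon_i)$. So $w$ maps the special roots of $\Pi$ onto those of $\Pi'$. Comparable indices then receive the same sign, and we conclude by connectedness.
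\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:boundary}(2) and (3)]
Take $k=r-4$. Split $\{1,\dots,k-1\}$ into two nearly equal parts, choose arbitrary relations from the first part to the second, and make $k$ the greatest element. This gives $2^{\lfloor(k-1)^2/4\rfloor}$ connected orders. By Proposition~\ref{prop:poset}, at most $2\,k!$ of them give the same component.

Every finite group is the automorphism group of a nonempty finite ordered set \cite{Bi}. Add a disjoint chain with more elements than this set, and then a greatest element. The resulting order $\Pi$ is connected and has the same automorphisms. It has no least element, so it has no anti-automorphism. In type $A$, Proposition~\ref{prop:poset} gives $A_{F_\Pi}/W_{F_\Pi}=\Aut(\Pi)$. By Theorem~\ref{th:class}, this is the component group of $\Aut(\fg_{F_\Pi})$.
\end{proof}

\section{A slice attached to a subalgebra}
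\label{sec:slice}

\subsection{The deformation to the normal cone}

Let $M$ be an affine space, $I\subset\CC[M]$ an ideal and $\cZ(I)$ its zero scheme. The {\it deformation to the normal cone} \cite[Chapter~5]{Fu} is the irreducible variety
$$
\cN(I)=\Spec\CC[M][u,I/u]\longrightarrow M\times\CC.
$$
Given generators $q_i$ of $I$, it is the closure of the graph of the functions $q_i/u$ on $M\times\CC^*$. This description also makes sense analytically. The divisor $u=0$ is the normal cone of $\cZ(I)$. It is a vector bundle over the smooth locus of $\cZ(I)$.

\begin{lemma}\label{lem:intrinsic}
Assume that the germ $(\cZ(I'),m')$ is the product of $(\cZ(I),m)$ with a smooth germ. Then every singularity type of $\cN(I)$ at a point above $(m,0)$ occurs on $\cN(I')$ at a point above $(m',0)$.
\end{lemma}

\begin{proof}
Add a coordinate $t$ to $M$, and either keep the generators of $I$ or add $t$ to them. In both cases $\cN(I)$ is multiplied by a line, with coordinate $t$ or $t/u$ respectively. By the first operation, we may assume that the two germs are isomorphic. By the second, we may assume that the ambient spaces have the same dimension. The two embeddings of the germ then differ by an analytic change of coordinates.
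\end{proof}

\subsection{Fixing a semisimple subalgebra}

The next lemma is a form of the stability theorem of Page and Richardson \cite{PR}.

\begin{lemma}\label{lem:PR}
Let $\fs\subset\fg$ be a semisimple subalgebra. Let $X_\fs\subset X$ be the closed subscheme defined by $\nu(s,v)=[s,v]$ for all $s\in\fs$ and $v\in V$. Then the action map $\GL(V)\times X_\fs\to X$ is smooth. In particular, $X_\fs$ is reduced and $O\cap X_\fs$ is dense in it.
\end{lemma}

\begin{proof}
We use the infinitesimal criterion. Let $A$ be a finite-dimensional local $\CC$-algebra and $\bar A$ a nonzero quotient of it. Points of $\GL(V)$ lift from $\bar A$ to $A$. So it is enough to take $\nu\in X(A)$ with reduction in $X_\fs(\bar A)$, and to find $g\in\GL(V)(A)$ reducing to $1$ such that $\nu^g\in X_\fs(A)$.

View $(V\otimes A,\nu)$ as a complex Lie algebra. By Levi's theorem, the inclusion $\fs\to V\otimes\bar A$ lifts to a Lie algebra morphism $\fs\to V\otimes A$. This makes $V\otimes A$ an $\fs$-module. Let $V'$ be an $\fs$-stable complement of $\fs$ in $\fg$. By complete reducibility, the inclusion $V'\to V\otimes\bar A$ lifts to an $\fs$-linear map $V'\to V\otimes A$. Let $g$ be the $A$-linear extension of the sum of these two lifts. Then $\nu(gs,gv)=g[s,v]$, as required.

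The last sentence holds because smooth morphisms are open and preserve reducedness.
\end{proof}

\subsection{Realization of $\cN(I)$ as a slice}
\label{sec:realN}

From now on, $\fg$ is classical. Fix a nonzero vector space $E$ and set $\tilde E=E\oplus E^*$. In type $A$, write the natural module of $\fg$ as $S\oplus E$. In the other types, write it as an orthogonal sum $S\oplus\tilde E$, with $E$ and $E^*$ isotropic. We assume that
\begin{equation}\label{eq:large}
\dim S\geq\max(12,\,2\dim E+1).
\end{equation}
For a given $E$, all but finitely many simple Lie algebras are of this form.

Let $\fs_0$ be $\fsl(S)$, $\fso(S)$ or $\fsp(S)$ accordingly, and let $\fd$ be its centralizer in $\fg$. Then $\fg=\fs_0\oplus\fq\oplus\fd$, where the three $\fs_0$-modules have no common constituent. Set $H=\Aut_{\fs_0}(\fq)$ and $\cU=\Hom_{\fs_0}(\bigwedge^2\fq,\fs_0)$. These objects are as follows.
$$
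\begin{array}{|c|c|c|c|l|}
\hline
\fg&\fq&\fd&H&\cU\\
\hline
\fsl&(S^*\otimes E)\oplus(S\otimes E^*)&\fgl(E)&\GL(E)\times\GL(E^*)&\mbox{pairings }E\times E^*\to\CC\\
\fso&S\otimes\tilde E&\fso(\tilde E)&\GL(\tilde E)&\mbox{symmetric forms on }\tilde E\\
\fsp&S\otimes\tilde E&\fsp(\tilde E)&\GL(\tilde E)&\mbox{skew forms on }\tilde E\\
\hline
\end{array}
$$
We identify $\fd$ with its image in $\End_{\fs_0}(\fq)$. The bracket on $\fq$ has components $U_0\in\cU$ and $B_0:\bigwedge^2\fq\to\fd$. We use three facts.

\begin{itemize}
\item[(a)] The $H$-orbit of $U_0$ is open in $\cU$. The stabilizer of $U_0$ has Lie algebra $\fd$, and its elements extend to automorphisms of $\fg$ trivial on $\fs_0$. Indeed, $U_0$ is the standard nondegenerate form, with stabilizer $\GL(E)$, ${\rm O}(\tilde E)$ or ${\rm Sp}(\tilde E)$.
\item[(b)] The map $B_0$ is surjective. Indeed, $\fq+[\fq,\fq]$ is an ideal of $\fg$.
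\item[(c)] Every embedding $\fs_0\to\fg$ is the restriction of an automorphism of $\fg$. Indeed, by \eqref{eq:large}, it turns the natural module into the sum of $S$ or $S^*$ and a trivial module, and an invariant form on $S$ is unique up to a scalar.
\end{itemize}

Now fix subalgebras $\fs_1\subset\fk\subset\fd$, with $\fs_1$ semisimple, and an $\fs_1$-stable complement $\fm$ of $\fk$ in $\fd$. Set $\fs=\fs_0\oplus\fs_1$. Let $M$ be the space of $\fs_1$-linear maps $\phi:\fk\to\fm$ vanishing on $\fs_1$, and let $\fk_\phi\subset\fd$ be the graph of $\phi$. It is a subalgebra if and only if the bilinear map
$$
\Theta_\phi(k,k')=(\pr_\fm-\phi\circ\pr_\fk)\,[k+\phi k,k'+\phi k']\qquad(k,k'\in\fk)
$$
vanishes. Let $I_\fk\subset\CC[M]$ be generated by the coordinates of $\Theta_\phi$.

For $(\phi,u)\in M\times\CC$, $k\in\fk$ and $m\in\fm$, set
$$
\rho_{\phi,u}(k+m)=k+\phi k+um,\qquad\sigma_{\phi,u}(k+m)=uk+m-\phi k.
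$$
These endomorphisms of $\fd$ satisfy $\rho\sigma=u$. For $u\neq0$, let $\nu_{\phi,u}=\mu^g$, where $g=(1,\sqrt u,\rho_{\phi,u})$ on $\fs_0\oplus\fq\oplus\fd$. This bracket belongs to $X_\fs$. For $d\in\fd$ and $q,q'\in\fq$, it is given by
\begin{equation}\label{eq:nu}
\begin{array}{ll}
\nu(d,q)=[\rho d,q],&\nu(q,q')=uU_0(q,q')+\sigma B_0(q,q'),\\[3pt]
\nu(d,m)=\sigma[\rho d,m],\qquad&\nu(k,k')=\pr_\fk[\rho k,\rho k']+u^{-1}\Theta_\phi(k,k').
\end{array}
\end{equation}
Its coordinates generate the algebra $\CC[M][u,I_\fk/u]$. So the closure of the set of the $\nu_{\phi,u}$ is a copy of $\cN(I_\fk)$ in $X_\fs$. On its divisor $u=0$, the subspace $\fq\oplus\fm$ is a nilpotent ideal. This divisor is therefore the intersection with $\partial X$.

Let $\cN^\circ\subset\cN(I_\fk)$ be the open subset where the only elements of $\cU$ annihilated by the image of $\rho_{\phi,u}$ are the multiples of $U_0$.

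\begin{prop}\label{prop:slice}
The action map $\GL(V)\times\cN^\circ\to X$ is smooth.
\end{prop}

\begin{proof}
We start from Lemma~\ref{lem:PR}, and normalize a bracket of $X_\fs$ first on $\fq$ and then on $\fd$.

Let $\nu=\mu^g\in O\cap X_\fs$. The restriction of $g$ to $\fs_0$ is an embedding. By (c), we may assume that it is the identity. Then $g$ is $\fs_0$-linear, so
\begin{equation}\label{eq:g}
g=(1,a,c)\qquad\mbox{with }a\in H\mbox{ and }c\in\GL(\fd).
\end{equation}
For any $\nu\in X_\fs$, denote by $\rho_\nu:\fd\to\End_{\fs_0}(\fq)$, $U_\nu\in\cU$ and $B_\nu:\bigwedge^2\fq\to\fd$ its components $\fd\times\fq\to\fq$, $\fq\times\fq\to\fs_0$ and $\fq\times\fq\to\fd$. The map $\rho_\nu$ is $\fs_1$-linear by the Jacobi identity, and it is the identity on $\fs_1$.

\medskip
{\it Normalization on $\fq$.} Let $\cU_\nu\subset\cU^{\fs_1}$ be the subspace of $\cU$ annihilated by $\rho_\nu(\fd)$. For $\nu\in O$, it contains $U_\nu=U_0(a\,\cdot,a\,\cdot)\neq0$. By semicontinuity, $\cU_\nu\neq0$ for all $\nu\in X_\fs$.

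Let $H_1$ be the centralizer of $\fs_1$ in $H$. It acts on $X_\fs$. By (a) and complete reducibility, the $H_1$-orbit $\Omega$ of the line $\CC U_0$ is open in $\PP(\cU^{\fs_1})$. Let $X_1\subset X_\fs$ be the open subset where $\cU_\nu$ is a line belonging to $\Omega$. As $X_1$ is reduced, $\nu\mapsto\cU_\nu$ is an $H_1$-equivariant morphism $X_1\to\Omega$. Let $X_2$ be its fiber over $\CC U_0$. The action map $H_1\times X_2\to X_1$ is a base change of $H_1\to\Omega$, so it is smooth. Hence $X_2$ is reduced and $O\cap X_2$ is dense in it. Note that $\cN^\circ=\cN(I_\fk)\cap X_2$.

On $X_2$ we have $U_\nu=uU_0$ for a regular function $u$, and $\rho_\nu(\fd)\subset\fd$ by (a). Using (b), fix a linear section $\iota$ of $B_0$, and set $\sigma_\nu=B_\nu\circ\iota\in\End(\fd)$.

Let $\nu\in O\cap X_2$. In \eqref{eq:g}, the element $a/\sqrt u$ stabilizes $U_0$. By (a), we may assume that $a=\sqrt u$. Then $c=\rho_\nu$, so
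\begin{equation}\label{eq:X2}
\nu=\mu^{(1,\sqrt u,\rho_\nu)}\qquad\mbox{and}\qquad\sigma_\nu=u\rho_\nu^{-1}.
\end{equation}
By density, $\sigma_\nu$ is $\fs_1$-linear and $\rho_\nu\sigma_\nu=u$ on the whole of $X_2$.

\medskip
{\it Normalization on $\fd$.} Let $H_2$ be the group of $\fs_1$-linear automorphisms of $\fd$ that preserve $\fk$ and are trivial on $\fs_1$. It acts on $X_2$. Define $h_\nu\in\End(\fd)$ by
$$
h_\nu|_\fk=(\pr_\fk\circ\rho_\nu|_\fk)^{-1},\qquad h_\nu|_\fm=\sigma_\nu|_\fm.
$$
Let $X_3\subset X_2$ be the open subset where $h_\nu$ is defined and invertible. On $X_3$, we have $h_\nu\in H_2$ and $\rho_\nu h_\nu=\rho_{\phi,u}$ for some $\phi\in M$. If $\nu\in O$, then \eqref{eq:X2} gives $\nu^{h_\nu}=\nu_{\phi,u}$. By density, $\nu^{h_\nu}\in\cN^\circ$ for all $\nu\in X_3$.

Conversely, let $y\in\cN^\circ$ lie above $(\phi,u)$, and let $c\in H_2$. For $\nu=y^c$, we have $\rho_\nu=\rho_{\phi,u}c$ and $\sigma_\nu=c^{-1}\sigma_{\phi,u}$. So $\nu\in X_3$ and $h_\nu=c^{-1}$. The action map $H_2\times\cN^\circ\to X_3$ is therefore an isomorphism.

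\medskip
Altogether, the action map $\GL(V)\times H_1\times H_2\times\cN^\circ\to X$ is smooth. It factors through the smooth surjection onto $\GL(V)\times\cN^\circ$ given by multiplication. The proposition follows.
\end{proof}

\section{Description of the singularities of $X$}
\label{sec:sing}

Theorem~\ref{th:murphy} follows from Proposition~\ref{prop:slice} and the four lemmas below. Lemma~\ref{lem:modif} puts the given singularity on some $\cN(I)$. Lemma~\ref{lem:staudt} turns $\cZ(I)$ into a scheme of plane configurations, and Lemma~\ref{lem:k} turns the latter into a scheme of subalgebras. Lemma~\ref{lem:recover} describes the resulting degenerations.

The first lemma uses the principle behind finite determinacy \cite{To}: a perturbation of an equation by a high power of its Jacobian ideal is analytically trivial.

\begin{lemma}\label{lem:modif}
Let $(Z,z)$ be as in Theorem~\ref{th:murphy}(1). There are an ideal $I$ generated by polynomials over $\QQ$ and a point of $\cN(I)$, with $u=0$, having the singularity type of $(Z_\CC,z)$.
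\end{lemma}

\begin{proof}
If $z$ is a smooth point, take $I=0$. Otherwise, we may assume that $Z=\Spec A$. Choose a Noether normalization $\QQ[x]=\QQ[x_1,\dots,x_d]\subset A$. Since $Z$ is reduced and equidimensional, $A$ embeds in $A\otimes_{\QQ[x]}\QQ(x)$, which is a product of fields. Choose a primitive element of this algebra lying in $A$. Let $Q\in\QQ[x][y]$ be its minimal polynomial, and set $\delta=\partial Q/\partial y$.

The image of $\delta$ is not a zero divisor in $A$. The dual of $\QQ[x,y]/(Q)$ for the trace form is $\delta^{-1}\QQ[x,y]/(Q)$, and it contains $A$. So $A$ is generated by $x$, $y$ and finitely many fractions $h_i/\delta$, with $h_i\in\QQ[x,y]$. In particular, $Z$ is smooth where $\delta\neq0$, so $\delta(z)=0$.

Now regard $y$ as an indeterminate, and consider the irreducible variety
$$
Z'=\Spec\CC\big[x,\,y,\,t,\,(h_i/\delta)_i\big],\qquad t=Q/\delta^3,
$$
whose ring is contained in $\CC(x,y)$. The derivation $\xi=\delta^2\,\partial/\partial y$ preserves this ring and the ideal $(\delta)$. Indeed, with primes denoting derivatives in $y$,
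$$
\xi(h_i/\delta)=\delta h_i'-h_i\delta',\qquad\xi(t)=1-3t\delta\delta',\qquad\xi(\delta)=\delta^2\delta'.
$$
Let $Z''\subset Z'$ be the reduced subvariety $t=0$. Along it, $\xi(t)=1$. So near each point of $Z''$, the flow of $\xi$ identifies $Z'$ with the product of $Z''$ and a disc. The flow preserves the locus $\delta\neq0$, which is dense in $Z'$. Hence this locus meets $Z''$ in a dense subset.

Embed $Z_\CC$ in the same affine space as $Z'$, with $t=0$. Where $\delta\neq0$, both $Z''$ and $Z_\CC$ are the graph of the functions $h_i/\delta$ on the hypersurface $Q=0$. Taking closures, $Z''=Z_\CC$. Thus $(Z',z)$ has the singularity type of $(Z_\CC,z)$.

Finally, take $I=(\delta^3,\,Q,\,(\delta^2h_i)_i)$. The open subset of $\cN(I)$ where $v=\delta^3/u$ is nonzero is $Z'\times\CC^*$, with coordinate $v$ on the second factor. At the point $(z,1)$, we have $u=\delta(z)^3=0$.
\end{proof}

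Let $\cP$ and $\cL$ be disjoint finite sets, with $\{1,2,3,4\}\subset\cP$, and let $\cI\subset\cP\times\cL$. Consider the families of points $(p_i)_{i\in\cP}$ and lines $(\ell_j)_{j\in\cL}$ of $\PP^2$ such that $p_1,\dots,p_4$ are in general position. Let $\Sigma$ be the subscheme defined by $\ell_j(p_i)=0$ for $(i,j)\in\cI$. Coincidences and further incidences are allowed. The next lemma is the classical construction of von Staudt, as used in \cite{Mn,Va}.

\begin{lemma}\label{lem:staudt}
Let $I$ be generated by polynomials over $\QQ$. For suitable $(\cP,\cL,\cI)$, an open subscheme of $\Sigma$ is $\PGL_3$-equivariantly isomorphic to $\PGL_3\times\cZ(I)$.
\end{lemma}

\begin{proof}
After adding variables, $\cZ(I)$ is defined by equations of the forms $x_i=1$, $x_i+x_j=x_k$ and $x_ix_j=x_k$. Use $\PGL_3$ to send $p_1,\dots,p_4$ to $(0,0)$, $(1,1)$ and the horizontal and vertical points at infinity. Construct the horizontal axis, the diagonal, the line at infinity and the point at infinity of the diagonal. For each variable, take a point on the horizontal axis. Impose the open condition that it is not at infinity, and write it $(x_i,0)$.

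We then add points and lines one at a time. Each new line joins two earlier points, and each new point lies on two earlier lines. We first obtain the vertical through $(1,1)$, the verticals through the $(x_i,0)$, the points $(x_i,x_i)$ and the horizontals through them. The line of slope $1$ through $(x_i,0)$ meets the horizontal of height $x_j$ at $(x_i+x_j,x_j)$. The line through $(0,0)$ and $(1,x_j)$ meets the vertical through $(x_i,0)$ at $(x_i,x_ix_j)$.

At each step, the two earlier objects are distinct for all values of the variables. So the new object exists and is unique over any $\CC$-algebra. Each equation is now expressed by one more incidence.
\end{proof}

Let $S_*$ be a vector space of dimension $3$. For $i\in\cP\cup\cL$, choose vector spaces $S_i$ of pairwise distinct dimensions, all at least $4$. We apply Section~\ref{sec:realN} with
$$
E=(S_*\otimes\CC^3)\oplus\bigoplus_iS_i,\qquad\fs_1=\fsl(S_*)\oplus\bigoplus_i\fsl(S_i)\subset\fgl(E)\subset\fd.
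$$
Let $\fz\subset\fgl(E)$ consist of the maps that are scalar on each of these summands of $E$. View the $p_i$ as lines in $\CC^3$ and the $\ell_j$ as lines in its dual. Set
$$
\fk(p,\ell)=\fs_1\oplus\fz\oplus\bigoplus_{i\in\cP}\Hom(S_i,S_*)\otimes p_i\oplus\bigoplus_{j\in\cL}\Hom(S_*,S_j)\otimes\ell_j\oplus\bigoplus_{(i,j)\in(\cP\times\cL)\setminus\cI}\Hom(S_i,S_j).
$$
This is a subalgebra of $\fgl(E)$ when $(p,\ell)\in\Sigma$. Fix such a configuration, let $\fk$ be the corresponding subalgebra, and choose $\fm$ such that $\fm^{\fs_1}=1\otimes\fsl_3$.

\begin{lemma}\label{lem:k}
A Zariski neighborhood $\Sigma'$ of $0$ in $\cZ(I_\fk)$ is isomorphic to a neighborhood of the chosen configuration in $\Sigma$, in such a way that $\fk_\phi=\fk(p,\ell)$. All points of $\cN(I_\fk)$ above $\Sigma'\times\{0\}$ belong to $\cN^\circ$.
\end{lemma}

\begin{proof}
In the orthogonal and symplectic cases, the complement of $\fgl(E)$ in $\fd$ lies in $(E\otimes E)\oplus(E^*\otimes E^*)$. As $S_*$ and the $S_i$ have dimension at least $3$, this $\fs_1$-module has no constituent in common with $\fgl(E)$. So in all types, an element $\phi\in M$ amounts to points $p_i$ and lines $\ell_j$ in affine charts around the chosen ones, together with a linear map $\psi:\fz\to\fsl_3$.

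Restrict to the open subset where $p_1,\dots,p_4$ are in general position, and work over any $\CC$-algebra. The brackets of $z+\psi(z)$ with $\Hom(S_i,S_*)\otimes p_i$ lie in $\fk_\phi$ if and only if $\psi(z)$ preserves $p_i$. For $i\leq4$, these conditions force the traceless matrix $\psi(z)$ to be scalar, so $\psi=0$. Then $\fk_\phi=\fk(p,\ell)$. The only remaining conditions come from
$$
[\Hom(S_*,S_j)\otimes\ell_j,\,\Hom(S_i,S_*)\otimes p_i]=\ell_j(p_i)\Hom(S_i,S_j).
$$
They are the equations of $\Sigma$.

An $\fs_1$-invariant element of $\cU$ is a pairing between $E$ and $E^*$, that is, an endomorphism of $E$. It is given by a matrix $b\in\fgl_3$ and scalars $b_i$ on the $S_i$. If it commutes with $\fk(p,\ell)$, then $b$ acts by $b_i$ on $p_i$, and its transpose acts by $b_j$ on $\ell_j$. Using $p_1,\dots,p_4$, we see that $b$ is scalar and equal to all the $b_i$. So the element is a multiple of $U_0$.
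\end{proof}

\begin{lemma}\label{lem:recover}
Let $\fa$ be the Lie algebra defined by a point of $\cN(I_\fk)$ above $\Sigma'\times\{0\}$. Its toral rank is $r-6$. If $\cL\neq\emptyset$, its isomorphism class determines the configuration $(p,\ell)$ up to $\PGL_3$.
\end{lemma}

\begin{proof}
By \eqref{eq:nu}, $\fm\subset\fq\oplus\fm$ are ideals of $\fa$, and $\fa/(\fq\oplus\fm)\cong\fs_0\oplus\fk_\phi$. The three successive quotients are $\fd/\fk_\phi$, $\fq$ and $\fs_0\oplus\fk_\phi$. The algebra $\fa$ acts on them through $\fs_0\oplus\fk_\phi$, in the same way as inside $\fg$. A Cartan subalgebra of $\fa$ maps onto one of $\fs_0\oplus\fk_\phi$. The latter is conjugate to the sum of $\fz$ and a Cartan subalgebra of $\fs$, which is a toral subalgebra of $\fg$ of dimension
$$
{\rm rk}\,\fs_0+\dim S_*+\sum_i\dim S_i={\rm rk}\,\fs_0+\dim E-6=r-6.
$$
This proves the first assertion.

Let $\fa\to\fa'$ be an isomorphism between two such algebras, lying above $\phi$ and $\phi'$. Both have $\fs$ as a Levi subalgebra. By Malcev's theorem, we may assume that $\fs$ is preserved. So is each of its simple ideals, since they are pairwise non-isomorphic. The isomorphism then preserves the centralizer $\fd$ of $\fs_0$, the bracket $\fq$ of $\fs_0$ with the radical, and the kernel $\fm$ of the action of $\fd$ on $\fq$. It thus induces an isomorphism $\fk_\phi\to\fk_{\phi'}$ compatible with the modules $\fq$.

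These modules are sums of copies of $E$ and $E^*$, which are indecomposable by the proof of Lemma~\ref{lem:k}. For $j\in\cL$, the algebra $\fsl(S_j)$ acts nontrivially on the socle of $E$ and trivially on that of $E^*$. By the Krull--Schmidt theorem, $E$ therefore corresponds to $E$. So some element of $\GL(E)$ conjugates $\fk_\phi$ to $\fk_{\phi'}$ and normalizes each simple ideal of $\fs_1$. It preserves each summand of $E$, and acts on $S_*\otimes\CC^3$ through $\GL(S_*)\times\GL_3$. Its component in $\GL_3$ maps the first configuration to the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:murphy}]
1) Take $I$ and a point of $\cN(I)$ as in Lemma~\ref{lem:Modif}. It lies above $(m,0)$ for some $m\in\cZ(I)$. Apply Lemma~\ref{lem:staudt}, and choose a configuration above $m$. This determines $E$ and $\fk$. Let $\fg$ be any classical Lie algebra satisfying \eqref{eq:large}. By Lemma~\ref{lem:k}, the germ $(\cZ(I_\fk),0)$ is the product of $(\cZ(I),m)$ with a smooth germ. By Lemmas~\ref{lem:intrinsic} and~\ref{lem:k}, the singularity type of $(Z_\CC,z)$ occurs at a point $\nu\in\cN^\circ$ above $(0,0)$. By Proposition~\ref{prop:slice}, it is the singularity type of $(X,\nu)$. The toral rank is given by Lemma~\ref{lem:recover}.

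2) Shrinking $Z_0$, we may assume that it is smooth, affine and defined over a number field. Regarded as a scheme over $\QQ$, its model gives a smooth scheme $\cZ(I)$ having $Z_0$ as a connected component. Apply Lemmas~\ref{lem:staudt} and~\ref{lem:k} to a configuration above $Z_0$. We may take for $\Sigma'$ a dense open subset of $\PGL_3\times Z_0$.

The part $N$ of $\cN^\circ$ above $\Sigma'\times\{0\}$ is a vector bundle over $\Sigma'$. It is irreducible and open in $\cN^\circ\cap\partial X$. By Proposition~\ref{prop:slice}, the image of $\GL(V)\times N$ is an irreducible open subset of $\partial X$. So it is dense in an irreducible component. By Lemma~\ref{lem:recover}, the dominant morphism $\GL(V)\times N\to Z_0$ is constant on the fibers of the map to $\partial X$. In characteristic zero, it therefore descends to a rational map on that component. This map is dominant and $\GL(V)$-invariant.
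\end{proof}

\makeatletter
\def\@currentlabel{\ref{lem:modif}}\label{lem:Modif}
\makeatother

\end{document}
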